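# Content Filtering with Arbitrary Classifiers and Information Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

Ball et al. (2024) determine the value of improving a content filter when content types and classifier signals are binary and the consumer pays Shannon information costs. We extend their main theorem to any finite set of types, any classifier and any information costs. With aligned utilities, a strict improvement is strictly valuable unless the improved classifier is still useless. We find the exact condition for a barrier to entry. We also give a formula for the marginal value of technology, whose relative form, for smooth classifiers, does not involve the cost function.

With two types and a strategic attacker, no classifier does better than an uninformative one, whatever the costs. For Shannon and similar costs we compute the loss for every classifier. With Gaussian scores every improvement is harmful, and the share of legitimate content delivered tends to zero as the classifier becomes perfect. We prove optimal bounds on this loss when signals are coarse or attacks are costly.

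## 1 Introduction

A spam or misinformation filter shares its work with the person it protects. That person can check whatever gets through, at a cost, and how carefully they check depends on how much they trust the filter. The value of a better classifier is therefore an equilibrium quantity.

Ball et al. (2024) introduced a game that captures this interaction. Their main result (their Theorem 4.2) concerns a filter that maximizes the consumer's welfare. The marginal value of classifier quality is zero up to a *barrier to entry*, and is positive and explicit beyond it. The proof uses closed forms for two content types, two signals and mutual-information costs. Their Proposition A.1 extends the sign, in one regime and for pure filter strategies, to smooth costs that are convex in the consumer's strategy and concave in the prior. They leave open richer signals and types, heterogeneous consumers and general costs. This leads to three questions.

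**(Q1)** Which of these assumptions does the characterization need?

**(Q2)** If the filter ignores information costs, do improvements remain beneficial once it has started to block content?

**(Q3)** Against a strategic attacker, which improvements are harmful, and how large can the harm be?

We describe the filter by the vector of rates at which it forwards each type of content. Scaling this vector leaves the consumer's belief unchanged, so it scales all payoffs, whatever the information costs are. This observation replaces the closed forms and gives the following answers.

**(A1)** The sign of the value of an improvement can be determined with none of the assumptions, and so can the barrier (Theorem 4.1). The marginal value has an exact formula if the consumer's value function is convex and Lipschitz, or if either that function or the classifier is smooth at the optimum (Theorem 4.2). Otherwise a marginal value need not exist.

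**(A2)** No. Replacing a binary signal by the underlying score can destroy all surplus, even with no strategic attacker (Theorem 5.1).

**(A3)** The equilibrium payoff is the no-filter payoff times a factor $z^*\le 1$ that is read off the classifier's ROC curve (Theorem 6.1). This is an equality for entropy-like costs and an upper bound for all monotone costs. For binary classifiers, the loss vanishes as the classifier becomes perfect. For Gaussian classifiers it becomes total (Corollary 6.2). Theorem 6.3 gives the exact worst case with $k$ signals, and with a production cost for the attacker.

In practice, then, it matters whether the blocking threshold can be retuned. An attacker who sends more content induces a stricter threshold, which in turn invites more content. A binary signal stops this process after one step, and a continuous score does not.

Several of our tools are known. The order we use on classifiers is that of Koshevoy and Mosler (1996), Bertschinger and Rauh (2014) and Chen (2025), and weak monotonicity in it is Blackwell's (1953) simulation argument. The barrier is related to the nonconcavity of Radner and Stiglitz (1984). De Lara and Gossner (2020) characterize worthless information for a decision maker who sees the signal and has a convex value function. Our consumer sees only what is forwarded, and its value function need not be convex. Two of the three cases of Theorem 4.2 are envelope arguments in the style of Danskin (1967).

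Lipnowski, Mathevet and Wei (2020) and Chen, Lin and Huang (2026) show that more information can lower an inattentive agent's payoff gross of attention costs. In Theorem 5.1 the net payoff falls too. That better filters can attract more spam was observed by Reshef and Solan (2005) and Eaton, MacDonald and Meriluoto (2013). The idea that the attacker holds the consumer at the point where examination would begin is due to Ball et al.

The appendix contains the proofs.

## 2 Our model and preliminaries

There are $n$ content types. Type $x$ arrives at rate $\rho_x>0$. Write $|m|=\sum_x m_x$, so that the prior is $\bar p=\rho/|\rho|$. Each item is processed in two steps.

1. The **filter** sees a signal $s$, and blocks or forwards the item. The *classifier* $\pi$ specifies the signal's densities $\pi(s\mid x)$ with respect to a σ-finite measure $\nu$. Put $f_x(s)=\rho_x\,\pi(s\mid x)$.
2. The **consumer** examines each forwarded item and acts on it.

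**Strategies.** The players choose simultaneously. The filter chooses forwarding probabilities $\sigma(s)\in[0,1]$, which produce the *stream* $m=\int\sigma f\,d\nu\in\mathbb R^n_+$. The set $M(\pi)$ of feasible streams is compact and convex, and contains $0$ and $\rho$. The consumer chooses a strategy $\mu$, covering both examination and action, from an arbitrary set.

**Utilities.** Payoffs are measured relative to ignoring all content, which the consumer can do for free. Strategy $\mu$ earns a bounded expected payoff $u_x(\mu)$ on an item of type $x$. It costs $C(\mu;p)\ge0$ per item when forwarded items have type distribution $p$. The consumer's utility is
$$u(\mu)\cdot m-|m|\,C(\mu;\,m/|m|),$$
and is $0$ if $m=0$. With *aligned utilities* the filter has the same utility. With *semi-aligned utilities* it receives $u(\mu)\cdot m$.

A heterogeneous population is a special case: let $\mu$ be the profile of individual strategies, and let $u$ and $C$ be population averages.

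**Two types.** In the *two-type model*, type $0$ is malicious, type $1$ is legitimate, $\rho=(\rho_0,1)$ and $q=\rho_0/(1+\rho_0)$. A belief is the probability $p$ of type $0$, or the odds $r=p/(1-p)$. The consumer accepts type $x$ with probability $\alpha_x(\mu)$, and $u(\mu)=(-c_2\alpha_0,\,B\alpha_1)$ with $B,c_2>0$. Accepting without examination is free.

A *binary* classifier flags type $x$ with probability $\pi_x$, where $0<\pi_1<\pi_0<1$. The *differentiating strategy* blocks exactly the flagged items, and induces a belief $q_{\rm dif}$. The model of Ball et al. is this case with Shannon costs, with $B=b+c_1$ in their notation and payoffs shifted by $c_1$.

**Notation.** In the two-type model, let $z_x$ be the probability that type $x$ is forwarded. Let $g(z)$ be the least feasible $z_0$ given $z_1=z$; this is a reflection of the ROC curve. Whenever we use $g$, we assume that no signal is conclusive, i.e., the two signal distributions have the same null sets.

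Then $g$ is convex, continuous and strictly increasing, with $g(0)=0$ and $g(1)=1$. Every such function occurs: take a score that is uniform on $[0,1]$ for type $1$ and has distribution function $g$ for type $0$. The one-sided *elasticities* are
$$e_\pm(z)=z\,g'_\pm(z)/g(z),\qquad e_+(1):=\infty .$$

**Value of technological change.** We say that $\pi'$ *improves* on $\pi$ if $M(\pi)\subseteq M(\pi')$. Blackwell dominance implies this. With two types, it means that the curve $g$ moves weakly down. The improvement is *strict* if every stream in $M(\pi)$ other than $0$ and $\rho$ lies in the relative interior of $M(\pi')$.

**Lemma 2.1.** *If $\pi$ is obtained by passing the signal of $\pi'$ through a channel with everywhere positive density, then $\pi'$ strictly improves on $\pi$. In particular, raising $\pi_0$ or lowering $\pi_1$ strictly improves a binary classifier.*

Following Ball et al., we call the resulting change in equilibrium payoff the *value of technological change* (VoTC), and its derivative the *marginal value of technology* (MVoT).

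## 3 Consumer beliefs

The consumer's best response depends only on the belief $p=m/|m|$. Define its value per item and per stream by
$$w(p)=\max_\mu\,\{u(\mu)\cdot p-C(\mu;p)\},\qquad W(m)=|m|\,w(m/|m|),\qquad W(0)=0 .$$
So that optima exist, we assume that the maximum is attained and that $w$ is upper semicontinuous. By *arbitrary costs* we mean that nothing else is assumed. For such costs,
$$W\ge0\qquad\text{and}\qquad W(tm)=t\,W(m)\quad(t\ge0). \tag{1}$$

Call the costs *regular* if $w$ is convex and Lipschitz.

**Lemma 3.1.** *For regular costs there is a compact set $\mathcal Y\subset\mathbb R^n$ with $W(m)=\max_{y\in\mathcal Y}y\cdot m$. In the two-type model, costs are regular whenever $C(\mu;\cdot)$ is concave for each $\mu$.*

In the two-type model, call the costs *entropy-like* if the consumer may choose any experiment and pays $\mathbb E[\phi(\text{posterior})]-\phi(p)$. Here $\phi$ is continuous and strictly convex on $[0,1]$, differentiable on $(0,1)$, and has infinite slope at both ends. Shannon costs correspond to $\phi(p)=\lambda[p\log p+(1-p)\log(1-p)]$. The next lemma is standard (see Caplin, Dean and Leahy 2022), and we include a proof for completeness.

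**Lemma 3.2.** *Entropy-like costs are regular. There are beliefs $q_L<q_H$, with odds $0<r_L<B/c_2<r_H<\infty$, such that the consumer's unique optimal behavior is as follows.*

- *If $p\le q_L$, it accepts without examination.*
- *If $p\ge q_H$, it ignores without examination.*
- *Otherwise it reaches posterior $q_L$ and accepts, or reaches $q_H$ and ignores. In this range $w(p)=\phi(p)-\phi(q_H)-\phi'(q_H)(p-q_H)$.*

## 4 Aligned utilities

A profile that maximizes the common utility is an equilibrium. Like Ball et al., we select it, so the equilibrium payoff is
$$V^*(\pi)=\max_{m\in M(\pi)}W(m).$$
Call $\pi$ *useless* if $V^*(\pi)=W(\rho)$, the payoff from forwarding everything.

Fix any norm, and let $\varepsilon>0$ be small enough that $N_\varepsilon=\{p:\sum_xp_x=1,\ \|p-\bar p\|\le\varepsilon\}$ lies in the simplex. Call $\pi$ *$\varepsilon$-weak* if the filter's posterior lies in $N_\varepsilon$ almost surely. There is a *barrier to entry* if, for some $\varepsilon$, all $\varepsilon$-weak classifiers are useless.

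**Theorem 4.1 (VoTC).** *Consider any finite set of types and arbitrary costs.*

**(a) No harm.** *Every improvement has nonnegative VoTC.*

**(b) Zero, then positive.** *A strict improvement from $\pi$ to $\pi'$ has zero VoTC if $\pi'$ is useless, and strictly positive VoTC otherwise.*

**(c) The barrier.** *All $\varepsilon$-weak classifiers are useless if and only if*
$$w(p)\le\Big(1+\frac{\|p-\bar p\|}{\varepsilon}\Big)\,w(\bar p)\qquad\text{for all }p\in N_\varepsilon. \tag{2}$$
*If $w$ is convex, (2) is equivalent to $\max_{N_\varepsilon}w\le 2\,w(\bar p)$.*

The reason for (b) is that a strictly better filter can forward more content of the same composition. The consumer then has no reason to change its behavior, so its reaction cannot cancel the gain.

For convex $w$, part (c) says that weak classifiers are worthless until they can reach a belief that more than doubles the value per item. Hence a barrier exists unless $w(\bar p)=0$ and $w$ is positive arbitrarily close to $\bar p$. For entropy-like costs, it exists exactly when $q\ne q_H$.

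We turn to the MVoT. Consider a path of classifiers with $f^t=f+t\dot f+o(t)$ in $L^1(\nu)$ as $t\downarrow0$, and write $V^*=V^*(\pi)$. We define *prices* at an optimal stream $m$ in three cases.

- **(P1)** *Costs are regular.* The prices are the maximizers of $y\cdot m$ over $\mathcal Y$.
- **(P2)** *$W$ is continuously differentiable near $m$.* The price is $\nabla W(m)$.
- **(P3)** *$V^*>0$ and exactly one vector $y$ satisfies $y\cdot m=\max_{m'\in M(\pi)}y\cdot m'=V^*$.* The price is this $y$.

Case (P3) says that the feasible set has no corner at $m$, and that its tangent plane there misses the origin. It requires no smoothness, convexity or even continuity of $w$.

**Theorem 4.2 (MVoT).** *Suppose one of (P1)–(P3) holds at all optimal streams. Then the right derivative exists, and*
$$\frac{d}{dt}V^*(\pi^t)\Big|_{t=0^+}=\max_{\sigma,\,y}\ \int\sigma\,(y\cdot\dot f)\,d\nu, \tag{3}$$
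*where $\sigma$ ranges over the optimal filter strategies for $\pi$, and $y$ over the prices at the stream of $\sigma$.*

*Under (P1), moreover, $V^*(\pi)=\max_{y\in\mathcal Y}\int(y\cdot f)_+\,d\nu$. So $V^*$ is convex in $f$, and a pure strategy "forward if $y\cdot f(s)>0$" is optimal.*

To recover the formulas of Ball et al., take a binary classifier for which differentiating is the unique optimum. For entropy-like costs the price is $(w+(1-p)w',\ w-pw')$ at $p=q_{\rm dif}$. With Shannon costs, (3) then gives:

| | $q_{\rm dif}\le q_L$ | $q_L<q_{\rm dif}<q_H$ |
|---|---|---|
| $\partial V^*/\partial\pi_0$ | $\rho_0c_2$ | $\rho_0\lambda\log\frac{q_H}{q_{\rm dif}}$ |
| $-\partial V^*/\partial\pi_1$ | $B$ | $\lambda\log\frac{1-q_{\rm dif}}{1-q_H}$ |

In their zero regime, all nearby classifiers are useless. Formula (3) also covers the ties and boundary cases that their theorem omits.

Case (P3) is explicit for two types. Suppose $V^*>0$ and the unique optimal stream is $m=(\rho_0g(z),z)$, where $0<z<1$ and $e_-(z)=e_+(z)=e>1$. The price solves $y_0\rho_0g'(z)+y_1=0$ and $y\cdot m=V^*$. So (3) becomes
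$$\frac{\dot V^*}{V^*}=\max_{\sigma\text{ optimal}}\ \frac{e\,\dot m_1/m_1-\dot m_0/m_0}{e-1},\qquad \dot m=\int\sigma\dot f\,d\nu .$$
A platform that has tuned its threshold can thus compute the percentage gain from a better classifier without knowing the consumers' payoffs or costs.

For binary classifiers there is a sharp bound that holds for all costs. It strengthens Proposition A.1 of Ball et al. and removes its assumptions on costs and strategies.

**Proposition 4.3.** *Let costs be arbitrary, and let the differentiating strategy be optimal for a binary classifier $\pi$. If $\pi_0'\ge\pi_0$ and $\pi'_1\le\pi_1$, then*
$$V^*(\pi')\ \ge\ \frac{\pi'_0-\pi'_1}{\pi'_0(1-\pi_1)-\pi'_1(1-\pi_0)}\;V^*(\pi).$$
*Hence the lower right derivatives of $V^*$ in $\pi_0$ and in $-\pi_1$ are at least $\frac{\pi_1}{\pi_0-\pi_1}V^*$ and $\frac{\pi_0}{\pi_0-\pi_1}V^*$, respectively. Both constants are best possible.*

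Two restrictions remain in this section, and neither can simply be dropped.

**Remark 4.4.** Theorem 4.2 needs some hypothesis. Fix a binary classifier with $q_{\rm dif}>B/(B+c_2)$. Let examination be free at beliefs up to this value and prohibitively costly above it. Then $V^*=B(1-\pi_1)$, but any small decrease in $\pi_0$ gives $V^*=0$.

**Remark 4.5.** The barrier depends on the filter having only two actions. Suppose it can also forward with a warning, so that the consumer treats two streams separately, and let $w$ be convex. Then a barrier exists if and only if $w$ is affine near $\bar p$, in line with De Lara and Gossner (2020). For entropy-like costs, warnings remove the barrier whenever $q_L\le q<q_H$.

## 5 Semi-aligned utilities

Consider the two-type model with entropy-like costs. Call an equilibrium *active* if some content is accepted. In all other equilibria both players get $0$.

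**Theorem 5.1.**

**(a)** *A filter strategy with $z_1=z>0$ belongs to an active equilibrium if and only if $z_0=g(z)$, the odds $r=\rho_0g(z)/z$ are below $r_H$, and*
$$e_-(z)\le\frac{B}{c_2\min(r,r_L)}\le e_+(z).$$

**(b)** *For every $q\ge q_H$, there is a binary classifier with an equilibrium in which the filter differentiates and both payoffs are positive, and an improvement of it with no active equilibrium.*

For binary classifiers, Ball et al. show that improvements benefit both players once differentiating is an equilibrium (their Theorem 5.3). Part (b) shows that this fails for richer signals. A coarse signal gives the filter commitment power, because it cannot pick out borderline items and pass the cost of examining them to the consumer.

## 6 Endogenous attacker

**Modeling choices and notation.** We use the two-type model, aligned utilities and the timing of Ball et al. An attacker chooses $\rho_0\ge0$ deterministically, at the same time as the filter chooses $\sigma$. The attacker earns $\rho_0z_0\alpha_0$, the rate of accepted malicious content.

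The consumer observes $\rho_0$. After any value of $\rho_0$, it best-responds to the filter's equilibrium strategy, or to some belief if that strategy forwards nothing. Let $V^*(\pi)$ be the supremum of the consumer's equilibrium payoffs, and let $V^\circ$ be this quantity for an uninformative classifier. Empty suprema are $0$.

Call costs *monotone* if the total cost $|m|\,C(\mu;m/|m|)$ is nondecreasing in $m$. Costs that are concave in the prior are monotone, since the total cost is then superadditive and nonnegative. Define
$$\bar a=\sup_{r>0}\ \inf\{r\,\alpha_0(\mu):\ \mu\text{ is optimal at odds }r\},\qquad \Lambda=\frac{B}{c_2\,\bar a}.$$
Thus $\bar a$ is what the attacker can secure when there is no filter. For entropy-like costs $\bar a=r_L$, and $\Lambda>1$ is the constant used by Ball et al. Finally, let
$$z^*=\sup\{z\in(0,1]:\ e_-(z)\le\Lambda\}.$$

**Equilibrium payoffs.**

**Theorem 6.1.**

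**(a)** *For arbitrary costs, $V^*(\pi)\le V^\circ$.*

**(b)** *For monotone costs, $V^*(\pi)\le z^*\,V^\circ$.*

**(c)** *For entropy-like costs, $V^*(\pi)=z^*\,V^\circ$ and $V^\circ=B-c_2r_L$. An equilibrium with $z_1=z>0$ exists if and only if $e_-(z)\le\Lambda\le e_+(z)$. In every such equilibrium the consumer accepts without examination.*

The attacker can produce any odds among forwarded items, so the filter has no effect on their composition. Its only effect is that some legitimate content is lost, and the elasticity determines how much.

**Negative VoTC.**

**Corollary 6.2.** *Let $1<\Lambda<\infty$.*

**(a)** *For a binary classifier, $z^*=1$ if $\pi_0/\pi_1\le\Lambda$, and $z^*=1-\pi_1$ otherwise.*

**(b)** *Let the signal be $\xi$ for legitimate content and $\xi+d$ for malicious content, where $\xi$ has a positive log-concave density on $\mathbb R$. Then $z^*$ is nonincreasing in the accuracy $d>0$.*

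**(c)** *If $\xi$ is standard Gaussian, then $z^*$ is strictly decreasing in $d$, and*
$$z^*=\exp\Big(-\frac{d^2}{2(\Lambda-1)^2}+O(d)\Big)\qquad(d\to\infty).$$

**(d)** *Every classifier has an improvement with $z^*=0$.*

Theorem 6.2 of Ball et al. says that a sufficiently large improvement of a binary classifier with $\pi_0/\pi_1<\Lambda$ is harmful. Part (a) gives the exact threshold and the size of the loss. Part (c) is the opposite of what binary classifiers suggest. For entropy-like costs, every improvement of a Gaussian classifier is strictly harmful, and a nearly perfect one blocks nearly all legitimate content in every equilibrium. By Theorem 6.1(b), the payoff also tends to zero for all monotone costs with $1<\Lambda<\infty$.

**Limits on the harm.** The collapse needs both a fine signal and free attacks.

**Theorem 6.3.** *Let costs be entropy-like, and put $V^\circ=B-c_2r_L$.*

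**(a)** *Over classifiers with at most $k$ signals, $\inf_\pi V^*(\pi)=(1-1/\Lambda)^{k-1}\,V^\circ$.*

**(b)** *Suppose the attacker pays $\kappa\in(0,1)$ per item sent. Over all classifiers, $\inf_\pi V^*(\pi)=\kappa^{1/\Lambda}\,V^\circ$.*

## 7 Conclusions and open questions

With aligned utilities and a fixed attack rate, better classifiers help regardless of signals, types and information costs. The other two settings are sensitive to the signal structure: there, a harm that is absent or small with binary signals can consume the whole surplus.

Several questions remain. Sections 5 and 6 treat only two types. For costs that are not entropy-like, Theorem 6.1 gives only an upper bound. We have not studied whether warnings help against a strategic attacker, or which equilibrium is reached when the players adapt over time.

## Appendix A: Proofs

### From Section 2: Our model and preliminaries

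**Proof of Lemma 2.1.** Let $\sigma$ produce $m\notin\{0,\rho\}$ under $\pi$. Then $\sigma$ is neither almost everywhere $0$ nor almost everywhere $1$. Composing it with the channel gives a strategy $\sigma'$ for $\pi'$ that produces $m$ and satisfies $0<\sigma'<1$ everywhere.

Suppose a linear functional $y$ is maximized over $M(\pi')$ at $m$. Then $\int\sigma'\,y\cdot f'\,d\nu=\int(y\cdot f')_+\,d\nu$, where $f'$ belongs to $\pi'$. This forces $y\cdot f'=0$ almost everywhere. So every hyperplane supporting $M(\pi')$ at $m$ contains $M(\pi')$, and $m$ is in the relative interior.

In the binary case, put $\gamma=(\pi_0-\pi_1)/(\pi'_0-\pi'_1)\in(0,1)$ and $\beta=\pi_1-\gamma\pi'_1>0$. Flag an item with probability $\beta+\gamma$ if $\pi'$ flags it, and with probability $\beta$ otherwise. This produces $\pi$, and $1-\beta-\gamma=(1-\pi_0)-\gamma(1-\pi'_0)>0$. ∎

**Lemma A.1.** *Let $A_0,A_1>0$. A strategy with $z_1=z>0$ maximizes $A_1z_1-A_0z_0$ if and only if $z_0=g(z)$ and $e_-(z)\le \frac{A_1z}{A_0g(z)}\le e_+(z)$.*

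**Proof.** A maximizer must have $z_0=g(z_1)$. The concave function $A_1z-A_0g(z)$ is maximized at $z$ if and only if $g'_-(z)\le A_1/A_0\le g'_+(z)$, with $g'_+(1)=\infty$. Multiply by $z/g(z)$. ∎

### From Section 3: Consumer beliefs

**Proof of Lemma 3.1.** If $w$ is convex and Lipschitz, so is $W$. By (1), a subgradient $y$ at an interior point $m$ satisfies $y\cdot m=W(m)$ and $y\cdot m'\le W(m')$ for all $m'\ge0$. Let $\mathcal Y$ be the closure of the bounded set of these subgradients. The representation holds in the interior, and on the boundary by continuity.

If each $C(\mu;\cdot)$ is concave, then $w$ is a maximum of convex functions. With two types, $w(p)\ge(B(1-p)-c_2p)_+$, with equality at $p=0$ and $p=1$. So all slopes of $w$ lie in $[-(B+c_2),0]$. ∎

**Proof of Lemma 3.2.** Let $G(p)=(B(1-p)-c_2p)_+-\phi(p)$. The consumer maximizes $\mathbb E[G(\text{posterior})]+\phi(p)$ over distributions of posteriors with mean $p$. So $w-\phi$ is the concave envelope of $G$.

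The graph of $G$ consists of two strictly concave arcs that meet in a convex kink at $B/(B+c_2)$. Let $(q_L,q_H)$ be the maximal interval around the kink on which the envelope exceeds $G$. The envelope is affine there. The endpoints are interior because $G$ has infinite slopes at $0$ and $1$, so the line is tangent to the two arcs at $q_L$ and $q_H$.

Replacing $G$ by this line on $[q_L,q_H]$ gives a differentiable concave function, which is therefore the envelope. Strict concavity of the arcs makes the optimal distribution unique. It is degenerate outside $(q_L,q_H)$, and supported on $\{q_L,q_H\}$ inside. Tangency at $q_H$ gives the formula for $w$. Finally, $w$ is continuously differentiable, convex on $[q_L,q_H]$ and affine on either side, so the costs are regular. ∎

### From Section 4: Aligned utilities

**Proof of Theorem 4.1.** Part (a) holds because the feasible set grows.

For (b), note that $W(\rho)\le V^*(\pi)\le V^*(\pi')$. This settles the claim if either classifier is useless. Otherwise, an optimal stream $m$ for $\pi$ has $W(m)>W(\rho)\ge0$, so $m\notin\{0,\rho\}$. Then $m$ is in the relative interior of $M(\pi')$, and $0\in M(\pi')$. Hence $(1+\delta)m\in M(\pi')$ for some $\delta>0$. By (1), $V^*(\pi')\ge(1+\delta)V^*(\pi)>V^*(\pi)$.

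For (c), let a filter with an $\varepsilon$-weak classifier forward a fraction $\beta\in(0,1)$ of all items. Let $p$ and $p'$ be the compositions of the forwarded and blocked items, and put $\delta=\|p-\bar p\|$. Both compositions are averages of posteriors, so both lie in $N_\varepsilon$. From $\beta p+(1-\beta)p'=\bar p$ we get $\beta\delta\le(1-\beta)\varepsilon$, that is, $\beta\le(1+\delta/\varepsilon)^{-1}$. The payoff is $|\rho|\,\beta\,w(p)$, which under (2) is at most $|\rho|\,w(\bar p)=W(\rho)$. The cases $\beta\in\{0,1\}$ are trivial.

Conversely, suppose $p$ violates (2), so that $\delta>0$. Take the two-signal classifier with posteriors $p$ and $\bar p-\varepsilon(p-\bar p)/\delta$. It is $\varepsilon$-weak, and its first signal has probability $(1+\delta/\varepsilon)^{-1}$. Forwarding only that signal earns more than $W(\rho)$.

Condition (2) implies $w\le2w(\bar p)$ on $N_\varepsilon$. If $w$ is convex and this bound holds, then convexity along the radius through $p$ gives $w(p)\le(1-\delta/\varepsilon)w(\bar p)+2(\delta/\varepsilon)w(\bar p)$, which is (2). ∎

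For the next two proofs, write $M_t=M(\pi^t)$, $V_t=V^*(\pi^t)$ and $h_t(y)=\max_{m\in M_t}y\cdot m$. Note that $|h_t(y)-h_0(y)|\le O(t)\|y\|$. The norm is Euclidean.

**Lemma A.2.** *Let (P3) hold at $m$, with price $y$. For $(m',t)$ near $(m,0)$, put $R=\max\{r:\ rm'\in M_t\}$. Then $R>1/2$, and there is a vector $\eta$ with*
$$\eta\cdot m'=V^*,\qquad h_t(\eta)=R\,V^*,$$
*such that $\eta\to y$ as $(m',t)\to(m,0)$.*

**Proof.** First, $m/2$ is an interior point of $M_0$. Otherwise some $y'\ne0$ has $h_0(y')=y'\cdot m/2$. Since $0,m\in M_0$, this forces $h_0(y')=y'\cdot m=0$. Then $y+y'$ is a second price, contrary to (P3).

Hence, for some fixed $\delta>0$ and all $(m',t)$ near $(m,0)$, the set $M_t$ contains the ball of radius $\delta$ around $m'/2$. So $R>1/2$. Also $R\,y\cdot m'\le h_t(y)$, so $\limsup R\le1$.

Let $\eta\ne0$ support $M_t$ at the boundary point $Rm'$. Then
$$R\,\eta\cdot m'=h_t(\eta)\ge\eta\cdot m'/2+\delta\|\eta\| .$$
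Thus $\eta\cdot m'>0$, and we may scale $\eta$ so that $\eta\cdot m'=V^*$. The same inequality shows that $\eta$ stays bounded. Any limit point $\bar\eta$ satisfies $h_0(\bar\eta)\le V^*=\bar\eta\cdot m$, so it is a price and equals $y$. ∎

**Proof of Theorem 4.2.** The set $K=\{(\int\sigma f\,d\nu,\int\sigma\dot f\,d\nu)\}\subset\mathbb R^{2n}$ is compact, because the set of strategies $\sigma$ is weak\* compact. A strategy with pair $(m,v)\in K$ produces the stream $m+tv+o(t)$ under $\pi^t$, uniformly in $\sigma$.

*Lower bound.* Let $\sigma$ be optimal, with pair $(m,v)$, and let $y$ be a price at $m$. We claim that
$$V_t\ge V^*+t\,y\cdot v+o(t). \tag{4}$$
Under (P1) and (P2), this follows from $V_t\ge W(m+tv+o(t))$. Under (P3), apply Lemma A.2 to $(m,t)$:
$$V_t\ge W(Rm)=RV^*=h_t(\eta)\ge\eta\cdot(m+tv+o(t))=V^*+t\,y\cdot v+o(t).$$

*Upper bound.* Take $t_j\downarrow0$ along which $(V_t-V^*)/t$ tends to its upper limit. Let $\sigma_j$ be optimal for $\pi^{t_j}$, with pair $(\bar m_j,v_j)\in K$ and stream $m_j=\bar m_j+t_jv_j+o(t_j)$. Pass to a subsequence on which $(\bar m_j,v_j)\to(m,v)\in K$. By upper semicontinuity and (4), $W(m)\ge\limsup V_{t_j}\ge V^*$. So $(m,v)$ is the pair of an optimal strategy. We claim that, along a further subsequence and for some price $y$ at $m$,
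$$V_{t_j}\le V^*+t_j\,y\cdot v+o(t_j). \tag{5}$$

- Under (P1), write $V_{t_j}=y_j\cdot m_j$ with $y_j\in\mathcal Y$ and $y_j\to y$. Then $y\cdot m=W(m)$, so $y$ is a price. Since $y_j\cdot\bar m_j\le W(\bar m_j)\le V^*$, (5) follows.
- Under (P2), $W(m_j)=W(\bar m_j)+t_j\nabla W(m)\cdot v+o(t_j)$, and $W(\bar m_j)\le V^*$.
- Under (P3), apply Lemma A.2 to $(m_j,0)$. Since $Rm_j\in M_0$, we have $V_{t_j}\le V^*/R$. Also $RV^*=h_0(\eta)\ge\eta\cdot\bar m_j=V^*-t_j\,y\cdot v+o(t_j)$. These two inequalities give (5).

Together, (4) and (5) show that the derivative exists, that the maximum in (3) is attained, and that the two are equal. The last assertion follows by exchanging the maxima over $\sigma$ and $y\in\mathcal Y$. ∎

**Proof of Proposition 4.3.** Let $D=\pi'_0(1-\pi_1)-\pi'_1(1-\pi_0)\ge\pi_0-\pi_1$. Under $\pi'$, block flagged items with probability $\gamma=(\pi_0-\pi_1)/D$ and forward everything else. Then
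$$1-\gamma\pi'_x=\frac{\pi'_0-\pi'_1}{D}\,(1-\pi_x)\qquad(x=0,1),$$
so (1) gives the inequality. Differentiating the factor at $\pi'=\pi$ gives the two constants.

For sharpness, let examination be impossible and let $c_2\rho_0\pi_0=B\pi_1$. Then differentiating is optimal, and $V^*=B(\pi_0-\pi_1)/\pi_0$. The two right derivatives are $c_2\rho_0$ and $B$, which equal the bounds. ∎

**Proof of Remark 4.5.** Suppose $w$ is affine on $N_\varepsilon$. For an $\varepsilon$-weak classifier, the values of $W$ on the plain, warned and blocked streams add up to $W(\rho)$. The last value is nonnegative, so the classifier is useless.

Conversely, suppose all $\varepsilon$-weak classifiers are useless. A filter with equally likely posteriors $\bar p\pm v\in N_\varepsilon$ can reveal its signal through the warning. Hence $w(\bar p+v)+w(\bar p-v)\le2w(\bar p)$. An affine function supporting $w$ at $\bar p$ must then agree with $w$ at both points, and so on all of $N_\varepsilon$. ∎

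### From Section 5: Semi-aligned utilities

**Proof of Theorem 5.1.** (a) By Lemma 3.2, content is accepted if and only if the odds $r=\rho_0z_0/z_1$ are below $r_H$. In that case $\alpha_0,\alpha_1>0$, and the odds among accepted items are $r\alpha_0/\alpha_1=\min(r,r_L)$. The filter maximizes $B\alpha_1z_1-c_2\rho_0\alpha_0z_0$ with $\alpha$ held fixed. Apply Lemma A.1.

(b) Let $g(z)=z^\gamma$ with $1<\gamma<B/(c_2r_L)$. The elasticity condition in (a) fails for every $z<1$. At $z=1$ we have $r=\rho_0\ge r_H$. So there is no active equilibrium.

Now choose $z$ with $r:=\rho_0z^{\gamma-1}<r_L$, and report only whether the score exceeds $z$. This binary classifier is a garbling of the original. At its corner, $e_-(z)=1$ and $e_+(z)\ge z/g(z)=\rho_0/r$. Since $r<B/c_2<\rho_0$, the condition in (a) holds. The consumer does not examine, and both players get $z(B-c_2r)>0$. ∎

### From Section 6: Endogenous attacker

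For entropy-like costs, let $a(r)=r\alpha_0$ under the consumer's best response to odds $r$. For $r\in[r_L,r_H]$, Lemma 3.2 gives $r=r_L\alpha_1+r_H(1-\alpha_1)$ and $a(r)=r_L\alpha_1$. Hence
$$a(r)=r\ \ \text{for } r\le r_L,\qquad a(r)=r_L\,\frac{(r_H-r)_+}{r_H-r_L}\ \ \text{for } r\ge r_L. \tag{6}$$
This function has its unique maximum at $r_L$, so $\bar a=r_L$.

**Proof of Theorem 6.1.** Equilibria with $z_1=0$ forward nothing and have payoff $0$. Take an equilibrium with $z_1>0$, and so $z_0>0$. The map $\rho_0\mapsto r=\rho_0z_0/z_1$ is a bijection of $[0,\infty)$. We may therefore let the attacker choose $r$, and write the consumer's response as $\mu(r)$. The attacker earns $z_1\,r\,\alpha_0(\mu(r))$. If $r^*$ is its equilibrium choice, the consumer earns $z_1W(r^*,1)$.

(a) With an uninformative classifier, let the filter forward everything, the attacker choose $\rho_0=r^*$, and the consumer play $\mu(\cdot)$. The attacker and the consumer still best-respond. The filter can only scale down a nonnegative payoff. So this is an equilibrium, and $W(r^*,1)\le V^\circ$. The original payoff is therefore at most $z_1V^\circ$.

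(b) It suffices to show that $z_1\le z^*$. If $\bar a=0$, then $\Lambda=\infty$ and $z^*=1$. Otherwise, the attacker's optimality gives $r^*\alpha_0\ge\bar a>0$.

By monotonicity, a deviation to a smaller stream does not raise the information cost. So $z_0=g(z_1)$, since otherwise lowering $z_0$ would be profitable. Deviations to $(g(z),z)$ with $z\uparrow z_1$ are also unprofitable, so
$$c_2\alpha_0\,\rho_0\,g'_-(z_1)\le B\alpha_1\le B .$$
As $\rho_0g'_-(z_1)=r^*e_-(z_1)$, we get $e_-(z_1)\le B/(c_2r^*\alpha_0)\le\Lambda$.

(c) By (6), the attacker best-responds if and only if $r^*=r_L$. The consumer then accepts without examination, which is free whatever the filter does. So the filter maximizes $Bz_1-c_2\rho_0z_0$. By Lemma A.1, it best-responds if and only if $z_0=g(z_1)$ and $e_-(z_1)\le\Lambda\le e_+(z_1)$. These conditions are thus necessary and sufficient, and the payoff is $z_1(B-c_2r_L)$.

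Every such $z_1$ is at most $z^*$. Suppose $z^*>0$. Since $e_-$ is left-continuous, $e_-(z^*)\le\Lambda$. If $z^*<1$, then $e_+(z^*)=\lim_{z\downarrow z^*}e_-(z)\ge\Lambda$, and if $z^*=1$ then $e_+(z^*)=\infty$. So $z^*$ occurs in an equilibrium.

If $z^*=0$, there is still an equilibrium with payoff $0$: the filter blocks everything, the consumer responds to odds $\rho_0$, and the attacker chooses $\rho_0\ge r_H$. Finally, an uninformative classifier has $g(z)=z$ and $z^*=1$, so $V^\circ=B-c_2r_L$. ∎

**Proof of Corollary 6.2.** On a linear piece of $g$ we have $g(z)=sz-c$ with $c\ge0$, so $e_-$ is nonincreasing there.

(a) Here $e_-=1$ on $(0,1-\pi_1]$. On $(1-\pi_1,1]$ it decreases to $e_-(1)=\pi_0/\pi_1$.

(b) Let $F$ be the distribution function of $\xi$, and put $H=F'/F$. Log-concavity of $F'$ makes the likelihood ratio monotone, so $g(F(t))=F(t-d)$ by the Neyman–Pearson lemma. The elasticity at $z=F(t)$ is
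$$E_d(t)=H(t-d)/H(t).$$
The distribution function of a log-concave density is log-concave, so $H$ is nonincreasing. Hence $e_-(z)$ is nondecreasing in $d$ for each $z<1$, and for $z=1$ by left-continuity.

(c) For the Gaussian, $-(\log H)'(t)=t+H(t)=\mathbb E[t-\xi\mid\xi\le t]>0$. This function has derivative $\operatorname{Var}(\xi\mid\xi\le t)>0$. So $E_d(t)$ is strictly increasing in both $t$ and $d$, and
$$s<H(-s)\le s+H(0)<s+1\qquad(s\ge0). \tag{7}$$
By (7), $E_d(t)\to1$ as $t\to-\infty$. Also $E_d(t)\ge e^{td-d^2/2}\to\infty$ as $t\to\infty$. Thus $z^*=F(-s)$ for the unique $s$ with $E_d(-s)=\Lambda$, and $s$ is strictly increasing in $d$.

For $d>\Lambda$ we have $E_d(0)>d>\Lambda$, so $s>0$. Then (7) gives $s+d=\Lambda s+O(1)$, that is, $s=d/(\Lambda-1)+O(1)$. Finally, $\log F(-s)=-s^2/2+O(\log s)$.

(d) The function $z^\Lambda g(z)$ is convex and strictly increasing, fixes $0$ and $1$, and lies below $g$. Its elasticity is $\Lambda+e_-(z)>\Lambda$ everywhere. ∎

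**Proof of Theorem 6.3.** (a) The curve $g$ is piecewise linear, with breakpoints $0=\zeta_0<\zeta_1<\dots<\zeta_j=1$ and $j\le k$. Since $g(\zeta_i)\ge g'_-(\zeta_i)(\zeta_i-\zeta_{i-1})$,
$$e_-(\zeta_i)\le\frac{\zeta_i}{\zeta_i-\zeta_{i-1}} .$$
So $e_-(\zeta_i)>\Lambda$ implies $\zeta_{i-1}>(1-1/\Lambda)\zeta_i$. Let $i$ be the largest index with $e_-(\zeta_i)\le\Lambda$; it exists because $e_-(\zeta_1)=1$. Then $z^*\ge\zeta_i\ge(1-1/\Lambda)^{k-1}$.

For tightness, fix $\theta\in(1-1/\Lambda,1)$ and put $\zeta_i=\theta^{k-i}$ for $1\le i\le k$. Give piece $i$ a slope proportional to $L^i$, normalized so that $g(1)=1$. For $i\ge2$, $e_-(\zeta_i)\to1/(1-\theta)>\Lambda$ as $L\to\infty$. Since $e_-$ is nonincreasing on each piece, $z^*=\theta^{k-1}$ for large $L$. Let $\theta\downarrow1-1/\Lambda$ and apply Theorem 6.1(c).

(b) Against a filter with $z_1>0$, the attacker's payoff from odds $r$ is now $z_1\,(a(r)-\kappa r/z_0)$. By (6), its best responses are:

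- $r=r_L$, if $z_0>\kappa$;
- any $r\in[0,r_L]$, if $z_0=\kappa$;
- $r=0$, if $z_0<\kappa$.

Since $e_->\Lambda$ on $(z^*,1]$, every positive $z\ge z^*$ satisfies
$$-\log g(z)=\int_z^1 \frac{e_-(\zeta)}{\zeta}\,d\zeta\ge-\Lambda\log z,\qquad\text{that is,}\qquad g(z)\le z^\Lambda. \tag{8}$$

If $g(z^*)\ge\kappa$, the equilibrium of Theorem 6.1(c) survives, and $z^*\ge\kappa^{1/\Lambda}$ by (8).

Otherwise let $z>z^*$ solve $g(z)=\kappa$, and let the filter play $(g(z),z)$. Let the attacker choose $r=B/(c_2e_-(z))$, which lies in $(0,r_L)$ and so is a best response. The consumer accepts without examination, and the filter best-responds by Lemma A.1. The payoff is $z(B-c_2r)\ge\kappa^{1/\Lambda}V^\circ$, again by (8).

For tightness, let $g(z)=z^\gamma$ with $\gamma>\Lambda$, and consider any equilibrium with $z_1>0$. If $z_0>\kappa$, then $r=r_L$, and Lemma A.1 would require $\gamma\le\Lambda$. So $z_0\le\kappa$. If $r=0$, the filter would forward everything, giving $z_0=1$.

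Hence $z_0=\kappa$ and $0<r\le r_L$. Lemma A.1 now gives $z_1=\kappa^{1/\gamma}$ and $c_2r=B/\gamma$. The payoff is $\kappa^{1/\gamma}B(1-1/\gamma)$, which tends to $\kappa^{1/\Lambda}V^\circ$ as $\gamma\downarrow\Lambda$. ∎
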